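\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem*{Que}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\rk}{\mathrm{rk}}

\title[Rational torsion of hyperelliptic Jacobians]
{Hyperelliptic Jacobians with rational $n$-torsion of rank six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 2$ be an integer. We consider the largest $r$ such that $(\Z/n\Z)^{\oplus r}$
occurs in the Mordell--Weil group of a hyperelliptic Jacobian over a number field which does
not depend on $n$. Yamamoto's construction gives $r=2$. We obtain $r=6$ over $\Q(\mu_{12})$
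for every $n$, and $r=4$ over $\Q(\sqrt{-1})$ for every odd $n$. As an application, for every
$n$ there are infinitely many quadratic extensions of $\Q(\mu_{12})$ whose ideal class groups
contain $(\Z/n\Z)^{\oplus 4}$.
\end{abstract}

\maketitle

\section{Introduction}\label{In}

Let $n\geq 2$ be an integer. For a finite abelian group $A$, we write $\rk_n A$ for the largest
$r$ such that $A$ contains $(\Z/n\Z)^{\oplus r}$. It is expected that the $n$-ranks of the
ideal class groups of quadratic fields are unbounded. Nagell \cite{Na} found infinitely many
imaginary quadratic fields with $n$-rank at least one, and Yamamoto \cite{Ya} found infinitely
many with $n$-rank at least two. Gillibert and Levin \cite{GL} explained these results
geometrically: rational torsion points on the Jacobian of a hyperelliptic curve specialize to
ideal classes of quadratic fields. This leads to the following question, which they raised
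for $F=\Q$ and odd primes $n$.

\begin{Que}
Let $F$ be a number field. Is $\rk_n \Jac(C)(F)_{\mathrm{tors}}$ unbounded as $C$ runs over the
hyperelliptic curves over $F$?
\end{Que}

Here a hyperelliptic curve over $F$ is a double cover of $\mathbb{P}^1_F$ of genus at least two.
In this paper, we consider lower bounds which hold for all $n$ over one field $F$. The best
such bound that we know in the published literature is two, and it comes from the curves
underlying Yamamoto's construction. We do not answer the Question, but we raise this bound to
six over a field of degree four.

To state our main theorem, we put
\[
F=\Q(\mu_{12}),\qquad i=\sqrt{-1},\qquad c=\sqrt{-3},\qquad g(x)=c\,(x^4+cx^2+c^2).
\]
The elliptic curve $E: y^2=x^3-cx$ over $F$ has complex multiplication by $\Z[i]$, where $i$
acts by $(x,y)\mapsto(-x,iy)$. For a non-zero $\alpha\in\Z[i]$, let $\phi_\alpha\in F(x)$ be the
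rational function of degree $|\alpha|^2$ satisfying $x\circ\alpha=\phi_\alpha\circ x$. Let
$C_\alpha$ be the smooth projective curve over $F$ with equation
\[
w^2=g(\phi_\alpha(x)).
\]

\begin{thm}\label{main}
Let $\alpha\in\Z[i]$ be neither zero nor a unit, and put $\alpha'=\alpha/\gcd(\alpha,96)$.
Then $C_\alpha$ is a hyperelliptic curve of genus $2|\alpha|^2-1$, and $\Jac(C_\alpha)(F)$ has a
subgroup isomorphic to $(\Z[i]/\alpha'\Z[i])^{\oplus 3}$. In particular, for every $n\geq 2$
there is a hyperelliptic curve $C$ over $\Q(\mu_{12})$ with
\[
(\Z/n\Z)^{\oplus 6}\subset \Jac(C)(\Q(\mu_{12})).
\]
\end{thm}

For the last assertion we take $\alpha=96n$, or $\alpha=n$ if $n$ is prime to $6$. If $\alpha$ is
a Gaussian prime of degree one, the genus is linear in the order of the torsion points.

\begin{cor}\label{cor prime}
For every prime number $\ell\equiv 1 \pmod 4$, there is a hyperelliptic curve $C$ of genus
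$2\ell-1$ over $\Q(\mu_{12})$ with $(\Z/\ell\Z)^{\oplus 3}\subset\Jac(C)(\Q(\mu_{12}))$.
\end{cor}

The proof rests on two ideas. The first is to produce torsion from the Poincar\'e bundle. Two
maps $P,Q$ from a curve $X$ to $E$ define a class $\langle P,Q\rangle\in\Pic(X)$, which is
additive in each variable. If this class is torsion, then so is $\langle P',Q\rangle$ on the
cover of $X$ on which $P=nP'$. When $P$ is a double cover with a suitable symmetry, this cover
has a hyperelliptic quotient for every $n$. The second idea is to use complex multiplication.
It doubles the rank of the group of maps $Q$, and an automorphism of order four forces most of
the classes $\langle P,Q\rangle$ to be torsion. In this way, Theorem \ref{main} is reduced to
two assertions (A) and (B), which we formulate in Section \ref{curves}.

Over a quadratic field, another choice of $X$ gives the following.

\begin{thm}\label{main2}
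For every odd integer $n\geq 3$, there is a hyperelliptic curve $C$ of genus $4n^2-1$ over
$\Q(i)$ with $(\Z/n\Z)^{\oplus 4}\subset\Jac(C)(\Q(i))$.
\end{thm}

We also specialize the classes of Theorem \ref{main} to ideal classes. The field $F$ has class
number one, and the relative units of a quadratic extension of $F$ have rank two. These units
account for the difference between six and four below.

\begin{thm}\label{class}
For every $n\geq 2$, there are infinitely many quadratic extensions of $\Q(\mu_{12})$ whose
ideal class groups contain $(\Z/n\Z)^{\oplus 4}$.
\end{thm}

We now describe related work. For particular small $n$, larger ranks than Yamamoto's are known
over $\Q$; see for example Mestre \cite{Me} for $n=5$. Lepr\'evost \cite{Le} constructed
hyperelliptic Jacobians with a rational point whose order is quadratic in the genus. Curves of
Yamamoto's type are used in the recent work of Iizuka \cite{Ii} on pairs of quadratic fields.
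The pairing $\langle P,Q\rangle$ is the geometric form of the ideal class pairing of Mazur and
Tate \cite{MT}. Trivializations of pull-backs of the Poincar\'e bundle also underlie Ribet
sections (see \cite{BE}) and the geometric quadratic Chabauty method \cite{EL}. The maps in the
proof of Theorem \ref{main2} come from linear substitutions in $x$, a device which Rubin and
Silverberg \cite{RS} used to construct quadratic twists of large rank. The passage to ideal
classes by Hilbert's irreducibility theorem follows \cite{GL} and \cite{BG}.

The paper is arranged as follows. Section \ref{Preli} recalls two pairings on maps to an
elliptic curve. In Section \ref{curves}, we construct $X$ and deduce Theorem \ref{main} from
(A) and (B). These assertions are proved in Sections \ref{A} and \ref{B}. Theorems \ref{main2}
and \ref{class} are proved in Sections \ref{gauss} and \ref{ideal}. Section \ref{example} gives
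equations for some of the curves.

\section{Preliminary}\label{Preli}

\subsection{}
A curve means a smooth projective geometrically connected curve over a number field. For a
curve $Y$, the group $\Pic(Y)$ injects into the Picard group over an algebraic closure, so
relations in it may be checked geometrically. We write Picard groups additively. We will use
the fact that every quotient of a finite abelian group is isomorphic to a subgroup of it.

\subsection{}
In this section, $E$ is any elliptic curve over a number field whose endomorphism ring over
that field is $\Z[i]$. We denote its origin by $O$. Let $m,p_1,p_2:E\times E\to E$ be the sum
and the projections, and put
\[
\mathcal{P}=\mathcal{O}\bigl(m^*(O)-p_1^*(O)-p_2^*(O)\bigr).
\]
For a curve $Y$, let $E(Y)$ be the $\Z[i]$-module of morphisms $Y\to E$. For $P,Q\in E(Y)$, we
define
\[
\langle P,Q\rangle=(P,Q)^*\mathcal{P}\in\Pic(Y).
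\]
This construction commutes with pull-back in $Y$.

\begin{lem}\label{pairing}
Let $P,Q\in E(Y)$.\par
$\mathrm{(i)}$ The class $\langle P,Q\rangle$ is additive in each variable.\par
$\mathrm{(ii)}$ We have $\langle\alpha P,Q\rangle=\langle P,\overline{\alpha}Q\rangle$ for all
$\alpha\in\Z[i]$.\par
$\mathrm{(iii)}$ If $P+Q$ and $P-Q$ are not constant, then $2\langle P,Q\rangle$ is the class of
the divisor
\[
\Delta(P,Q)=(P+Q)^*(O)-(P-Q)^*(O).
\]
\end{lem}

\begin{proof}
Part (i) is the theorem of the cube. The bundle $\mathcal{P}$ is invariant under $i\times i$,
so $\langle iP,iQ\rangle=\langle P,Q\rangle$. Together with (i), this gives (ii). For (iii), we
expand $\langle P,Q\rangle-\langle P,-Q\rangle$.
\end{proof}

The definition and part (i) remain valid for an elliptic curve over a principal ideal domain
$R$ and any $R$-scheme $Y$, by Abel's theorem \cite[Theorem 2.1.2]{KM}.

\subsection{}
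A map $Q\in E(Y)$ induces homomorphisms $Q_*:\Jac(Y)\to E$ and $Q^*:E\to\Jac(Y)$. For a
geometric point $T$ of $E$, regarded as a constant map, we have
\begin{equation}\label{const}
Q^*(T)=Q^*[(T)-(O)]=-\langle T,Q\rangle .
\end{equation}
We put
\[
(Q'\mid Q)=Q'_*\circ Q^*\in\Z[i].
\]
This is a hermitian form on $E(Y)$, linear in the first variable, and $(Q\mid Q)=\deg Q$. If
$h:Y'\to Y$ is a finite morphism of curves, then $h_*h^*=\deg h$ gives
\begin{equation}\label{degree}
(Q'\circ h\mid Q\circ h)=\deg h\cdot(Q'\mid Q).
\end{equation}

\section{The curves $X$ and $C_\alpha$}\label{curves}

We return to the notation of Section \ref{In}, and fix a primitive cube root of unity
$\omega\in F$. Let $X$ be the curve over $F$ whose function field is $F(x,y,w)$, where
\[
y^2=x^3-cx,\qquad w^2=g(x).
\]
We put $z=yw$, so that
\[
z^2=c\,(x^7-c^3x).
\]
The right hand side is separable. Hence $P=(x,y):X\to E$ is a double cover ramified at eight
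points. We define automorphisms of $X$ by
\[
\sigma(x,y,w)=(x,-y,w),\quad \tau(x,y,w)=(x,y,-w),\quad \rho(x,y,w)=(-x,iy,w).
\]
They satisfy
\begin{equation}\label{actP}
P\circ\sigma=-P,\qquad P\circ\tau=P,\qquad P\circ\rho=iP .
\end{equation}

\begin{lem}\label{maps}
Put $x_1=x$ and $x_2=\omega x$. Then
\[
Q_0=\left(\frac{x^3}{c},\ \frac{xz}{c^2}\right),\qquad
Q_j=\left(\frac{x_j}{c}-\frac{1}{x_j},\ \frac{z}{c^2x^2}\right)\quad(j=1,2)
\]
are elements of $E(X)$. No non-trivial $\Z[i]$-linear combination of $P,Q_0,Q_1,Q_2$ is
constant.
\end{lem}

\begin{proof}
For $Q_0$, we have $(x^3/c)^3-x^3=x^2(x^7-c^3x)/c^3=x^2z^2/c^4$. For $j=1,2$, put
$v=x_j-c/x_j$. Since $c^3=-3c$, we get
\[
\left(\frac vc\right)^3-c\cdot\frac vc=\frac{v^3+3cv}{c^3}
=\frac{x^3-c^3x^{-3}}{c^3}=\frac{z^2}{c^4x^4}.
\]
This proves the first assertion. Let $\eta=dx/y$ be the invariant differential of $E$. Each
$\alpha\in\Z[i]$ multiplies it by $\alpha$. The pull-backs of $\eta$ under $Q_0,Q_1,Q_2$ are
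\[
3cx\,\frac{dx}{z},\qquad c\,(x^2+c)\,\frac{dx}{z},\qquad
c\,(\omega x^2+\omega^2c)\,\frac{dx}{z}.
\]
They are linearly independent and are negated by $\tau$, while $P^*\eta$ is fixed by $\tau$.
The second assertion follows.
\end{proof}

We put
\[
M=\Z[i]Q_0\oplus\Z[i]Q_1\oplus\Z[i]Q_2\subset E(X),
\]
which is free of rank six over $\Z$. The formulas in Lemma \ref{maps} show that
\begin{gather}
Q\circ\sigma=Q\circ\tau=-Q\quad(Q\in M),\label{actQ}\\
Q_0\circ\rho=-iQ_0,\qquad Q_1\circ\rho=iQ_1,\qquad Q_2\circ\rho=iQ_2.\label{actrho}
\end{gather}

For a non-zero $\alpha\in\Z[i]$, let
\[
X_\alpha=\{(\xi,R)\in X\times E \mid P(\xi)=\alpha R\},
\]
and let $P_\alpha:X_\alpha\to E$ be the second projection. The first projection is \'etale, and
$P_\alpha$ is a ramified double cover. Hence $X_\alpha$ is a curve. We regard $P$ and the
elements of $M$ as maps from $X_\alpha$, so that $P=\alpha P_\alpha$. We lift $\sigma$ and
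$\tau$ to $X_\alpha$ by
\[
\sigma(\xi,R)=(\sigma\xi,-R),\qquad \tau(\xi,R)=(\tau\xi,R).
\]
By \eqref{actQ} and Lemma \ref{pairing}, every $Q\in M$ satisfies
\begin{equation}\label{sign}
\sigma^*\langle P_\alpha,Q\rangle=\langle P_\alpha,Q\rangle,\qquad
\tau^*\langle P_\alpha,Q\rangle=-\langle P_\alpha,Q\rangle .
\end{equation}
In particular, these classes have degree zero.

\begin{lem}\label{genus}
We have $X_\alpha/\langle\sigma\rangle=C_\alpha$, and this curve has genus $2|\alpha|^2-1$.
\end{lem}

\begin{proof}
Write $P_\alpha=(x',y')$. The function field of $X_\alpha$ is $F(x',y',w)$ with
$w^2=g(\phi_\alpha(x'))$, and the fixed field of $\sigma$ is $F(x',w)$. The branch values of
$\phi_\alpha$ lie in $x(E[2])=\{0,\pm\sqrt c,\infty\}$, which contains none of the four roots of
$g$. Therefore $C_\alpha\to\mathbb{P}^1$ has exactly $4|\alpha|^2$ branch points.
\end{proof}

In the next two sections, we will prove the following assertions for every $Q\in M$:
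\[
\begin{cases}
\mathrm{(A)}\ \ 8\langle P,Q\rangle=0 \text{ in } \Pic(X),\\
\mathrm{(B)}\ \ \text{if } \langle P_\alpha,Q\rangle=0 \text{ in } \Pic(X_\alpha),
\text{ then } 48Q\in\overline{\alpha}M.
\end{cases}
\]
We first check that they imply the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi:X_\alpha\to C_\alpha$ be the quotient map, and consider the homomorphism
\[
\theta:M\to\Jac(C_\alpha)(F),\qquad \theta(Q)=\pi_*\langle P_\alpha,Q\rangle .
\]
By Lemma \ref{pairing} and (A), we have
$8|\alpha|^2\langle P_\alpha,Q\rangle=8\langle P,\alpha Q\rangle=0$. Thus $\theta(M)$ is finite.
By \eqref{sign}, we have $\pi^*\theta(Q)=\langle P_\alpha,2Q\rangle$. If $\theta(Q)=0$, then (B)
gives $96Q\in\overline{\alpha}M$, that is, $Q\in\overline{\alpha'}M$. Hence
$M/\overline{\alpha'}M$ is a quotient of $\theta(M)$. As an abelian group, it is isomorphic to
$(\Z[i]/\alpha'\Z[i])^{\oplus3}$. The genus is given by Lemma \ref{genus}.
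\end{proof}

\section{Proof of the assertion (A)}\label{A}

By additivity, it is enough to treat the two eigenspaces of $\rho$ in \eqref{actrho}
separately.

\subsection{Case of the eigenvalue $i$}
In this case, the symmetry of $X$ is sufficient.

\begin{prop}\label{linear}
For $Q\in\Z[i]Q_1\oplus\Z[i]Q_2$, we have $4\langle P,Q\rangle=0$.
\end{prop}

\begin{proof}
By \eqref{actP}, \eqref{actrho}, and Lemma \ref{pairing}, we have
$\rho^*\langle P,Q\rangle=\langle iP,iQ\rangle=\langle P,Q\rangle$. Let
$h:X\to X/\langle\rho\rangle$ be the quotient map. Since $\rho$ has order four, we get
\[
4\langle P,Q\rangle=h^*h_*\langle P,Q\rangle .
\]
The curve $X/\langle\rho\rangle$ is the conic $w^2=c\,(u^2+cu+c^2)$, where $u=x^2$. The class
$h_*\langle P,Q\rangle$ has degree zero, and hence is trivial.
\end{proof}

\subsection{Case of the eigenvalue $-i$}
Here we use torsion points on the curve $C_1:w^2=g(x)$ of genus one. We work over an algebraic
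closure of $F$, and write $\iota$ for the involution $w\mapsto -w$ of $C_1$. We put
\[
\Omega=\{0,\ \infty,\ \pm\sqrt{c},\ \pm\sqrt{-c}\}.
\]

\begin{lem}\label{four}
If $R$ is a point of $C_1$ with $x(R)\in\Omega$, then $2\bigl((R)-(\iota R)\bigr)$ is principal.
\end{lem}

\begin{proof}
We take a ramification point of $x:C_1\to\mathbb{P}^1$ as the origin of $C_1$, so that
$\iota=-1$. The set $\Omega$ consists of the fixed points of the three involutions
\[
x\mapsto -x,\qquad x\mapsto c/x,\qquad x\mapsto -c/x .
\]
Since $g(-x)=g(x)$ and $x^4g(\pm c/x)=c^2g(x)$, each of them permutes the roots of $g$. No root
lies in $\Omega$, so each acts as a product of two disjoint transpositions. Every such
permutation is also induced by translation by a point $T\in C_1[2]$. An automorphism of
$\mathbb{P}^1$ is determined by its values at three points, so each of the three involutions is
induced by such a translation. Thus $R+T=\pm R$ for some $T$ of order two. This gives $2R=T$,
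and hence $2(R-\iota R)=4R=0$.
\end{proof}

\begin{prop}\label{anti}
For $Q=Q_0$ and $Q=iQ_0$, we have $8\langle P,Q\rangle=0$.
\end{prop}

\begin{proof}
By Lemma \ref{maps}, the divisor $\Delta=\Delta(P,Q)$ is defined. At a point of its support,
$P$ and $Q$ have the same $x$-coordinate. This means that $x=\infty$ or $x^3=\pm cx$, so
$x\in\Omega$. By \eqref{actP} and \eqref{actQ}, we have $\sigma^*\Delta=\Delta$ and
$\tau^*\Delta=-\Delta$ as divisors. Let $\pi:X\to C_1$ be the quotient map. Then
$2\Delta=\pi^*\pi_*\Delta$, and $\pi_*\Delta$ is a sum of divisors $(R)-(\iota R)$ with
$x(R)\in\Omega$. By Lemma \ref{four}, $4\Delta$ is principal. Its class is
$8\langle P,Q\rangle$ by Lemma \ref{pairing}.
\end{proof}

Propositions \ref{linear} and \ref{anti} together give (A).

\section{Proof of the assertion (B)}\label{B}

\subsection{Translation by torsion points}
The next proposition will be used again in Section \ref{gauss}. We therefore state it for any
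elliptic curve $E$ as in Section \ref{Preli}.

\begin{prop}\label{translation}
Let $Y$ be a curve with an automorphism $\tau$, and let $P,Q\in E(Y)$ satisfy $P\circ\tau=P$ and
$Q\circ\tau=-Q$. Let $\alpha\in\Z[i]$ be non-zero. Assume that
\[
Y_\alpha=\{(\xi,R)\in Y\times E\mid P(\xi)=\alpha R\}
\]
is geometrically connected, and let $P_\alpha:Y_\alpha\to E$ be the second projection. If
$\langle P_\alpha,Q\rangle=0$ in $\Pic(Y_\alpha)$, then
\[
2\,(Q'\mid Q)\in\alpha\Z[i]\qquad\text{for all } Q'\in E(Y).
\]
\end{prop}

\begin{proof}
We work over an algebraic closure. The projection $q:Y_\alpha\to Y$ is an \'etale Galois cover,
whose group consists of the maps $t_T(\xi,R)=(\xi,R+T)$ with $T\in E[\alpha]$. The lift
$\tau(\xi,R)=(\tau\xi,R)$ commutes with all of them.

Fix $T\in E[\alpha]$. Applying $t_T^*$ to the assumption, we get
$\langle P_\alpha+T,Q\rangle=0$, and hence $\langle T,Q\rangle=0$ on $Y_\alpha$. Let $D$ be a
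divisor on $Y$ representing $Q^*(T)$. By \eqref{const}, $q^*D$ is the divisor of a function $h$.
Since this divisor is invariant, each covering transformation multiplies $h$ by a constant.
It multiplies $h\circ\tau$ by the same constant. Therefore $h/(h\circ\tau)$ is a function on
$Y$, and $D-\tau^*D$ is principal on $Y$. On the other hand, $\tau^*D$ represents
$(Q\circ\tau)^*(T)=-Q^*(T)$. Thus $2Q^*(T)=0$.

It follows that the endomorphism $2Q'_*\circ Q^*$ of $E$ vanishes on $E[\alpha]$, so it is
divisible by $\alpha$.
\end{proof}

\subsection{The hermitian form on $M$}
Let $G$ be the matrix $\bigl((Q_j\mid Q_k)\bigr)_{0\leq j,k\leq 2}$.

\begin{lem}\label{gram}
The matrix $G$ is invertible, and $24G^{-1}$ has entries in $\Z[i]$.
\end{lem}

\begin{proof}
By Lemma \ref{maps}, $G$ is positive definite. By \eqref{degree} and \eqref{actrho}, we have
\[
(Q_0\mid Q_j)=(-iQ_0\mid iQ_j)=-(Q_0\mid Q_j)\qquad(j=1,2),
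\]
so these entries vanish. The maps $Q_0,Q_1,Q_2$ factor through the double cover of
$z^2=c\,(x^7-c^3x)$ by $X$. On the former curve they have degrees $3,2,2$, as their first
coordinates show. Hence there is $u\in\Z[i]$ such that
\[
G=2\begin{pmatrix}3&0&0\\0&2&u\\0&\overline u&2\end{pmatrix}.
\]
The integer $4-|u|^2$ is positive, so it is $2$, $3$, or $4$. In each case it divides $12$, and
the lemma follows.
\end{proof}

Now let $Q=\sum_k a_kQ_k\in M$ satisfy $\langle P_\alpha,Q\rangle=0$. Proposition
\ref{translation} shows that
\[
2\sum_k (Q_j\mid Q_k)\,\overline{a_k}\in\alpha\Z[i]\qquad(j=0,1,2).
\]
By Lemma \ref{gram}, we obtain $48\overline{a_k}\in\alpha\Z[i]$ for all $k$. This is (B), and
the proof of Theorem \ref{main} is complete.

\section{Proof of Theorem \ref{main2}}\label{gauss}

In this section, the base field is $K=\Q(i)$, and we use the elliptic curve $E':y^2=x^3-x$. Let
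$Y$ be the curve with function field $K(x,u_1,u_2,u_3,w)$, where
\begin{equation}\label{Y}
u_1^2=2(x+1),\qquad u_2^2=2(x-1),\qquad u_3^2=x,\qquad w^2=3(9x^2-1).
\end{equation}
It has degree $16$ over the $x$-line. Let $\sigma$ be the involution which changes the signs of
$u_1,u_2,u_3$, and let $\tau$ be the one which changes the sign of $w$. Substitution shows that
the following are elements of $E'(Y)$:
\begin{gather*}
P=\left(x,\ \frac{u_1u_2u_3}{2}\right),\qquad
S_1=\left(\frac{3x+1}{2},\ \frac{u_1w}{4}\right),\qquad
S_2=\left(\frac{3x-1}{2},\ \frac{u_2w}{4}\right),\\
S_3=(3x,\ u_3w),\qquad S_4=iS_3=(-3x,\ iu_3w).
\end{gather*}
We have $P\circ\sigma=-P$, $P\circ\tau=P$, and $S_j\circ\sigma=S_j\circ\tau=-S_j$. All five maps
have degree $8$. Applying \eqref{degree} to the sign changes of the individual variables, we
see that $P,S_1,S_2,S_3$ are pairwise orthogonal. In particular,
\[
M'=\Z S_1\oplus\Z S_2\oplus\Z[i]S_3
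\]
is free of rank four over $\Z$, and no map $P\pm S_j$ is constant.

\begin{lem}\label{zero}
We have $2\langle P,S\rangle=0$ for all $S\in M'$.
\end{lem}

\begin{proof}
We show that $\Delta(P,S_j)=0$ for $1\leq j\leq4$. We have
\[
x\circ S_j-e=\kappa\,(x-e),
\]
where $(e,\kappa)$ is $(-1,3/2)$, $(1,3/2)$, $(0,3)$, $(0,-3)$, respectively. Let $\xi$ be a
complex point of $Y$ with $P(\xi)=\pm S_j(\xi)$. Since $\kappa\neq1$, we have
$x(\xi)\in\{e,\infty\}$. Hence $P(\xi)=S_j(\xi)$ is a point $T$ of $E'[2]$.

Using the complex uniformization, we write $P=T+a$ and $S_j=T+b$ near $\xi$, where $a$ and $b$
are holomorphic functions vanishing at $\xi$. The function $x-e$ has a double zero or a double
pole at $T$. Therefore $(b/a)^2$ takes the value $\kappa^{\pm1}\neq1$ at $\xi$. It follows that
$a+b$ and $a-b$ vanish to the same order, so $\xi$ does not occur in $\Delta(P,S_j)$.
\end{proof}

Let $n\geq 3$ be odd, and define $Y_n$ and $P_n$ as in Proposition \ref{translation}. The
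degrees of $P$ and of multiplication by $n$ are coprime, so $Y_n$ is geometrically connected.
We lift $\sigma$ and $\tau$ as in Section \ref{curves}, and put $C'_n=Y_n/\langle\sigma\rangle$.
Let $\psi_n\in\Q(x)$ be defined by $x\circ n=\psi_n\circ x$ on $E'$.

\begin{lem}\label{hyp}
The curve $C'_n$ has genus $4n^2-1$ and is given by
\[
w^2=3\left(9\,\psi_n\!\left(\frac{(1+t^2)^2}{t^4-6t^2+1}\right)^{2}-1\right).
\]
\end{lem}

\begin{proof}
Write $P_n=(x',y')$, so that $x=\psi_n(x')$. Since $n$ is odd, the fiber of $\psi_n$ over each
$e\in\{0,\pm1,\infty\}$ consists of the simple point $e$ and of double points. Moreover
$\psi_n(x')/x'$ tends to $1/n^2$ at infinity. Hence, for $e\in\{0,\pm1\}$, the quotient
$(x-e)/(x'-e)$ is a square in $\Q(x')$.

Dividing $u_1,u_2,u_3$ by the corresponding square roots, we obtain functions
$u_1',u_2',u_3'$ which satisfy the first three equations of \eqref{Y} with $x'$ in place of
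$x$. We have $y'=\pm u_1'u_2'u_3'/2$. The fixed field of $\langle\sigma,\tau\rangle$ is thus
generated by $a=u_1'/u_3'$ and $b=u_2'/u_3'$, where
\[
a^2+b^2=4,\qquad x'=\frac{2}{a^2-2}.
\]
The parametrization $(a,b)=(2(1-t^2),4t)/(1+t^2)$ gives the equation. The map $t\mapsto x$ has
degree $4n^2$ and is unramified over $\pm1/3$. Hence there are $8n^2$ branch points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\pi:Y_n\to C_n'$ be the quotient map, and put $\theta(S)=\pi_*\langle P_n,S\rangle$ for
$S\in M'$. The analogue of \eqref{sign} holds, so $\theta(S)\in\Jac(C'_n)(K)$ and
$\pi^*\theta(S)=\langle P_n,2S\rangle$. By Lemma \ref{zero}, the group $\theta(M')$ is killed by
$2n$. Suppose that $S=a_1S_1+a_2S_2+a_3S_3$ lies in the kernel of $\theta$. Proposition
\ref{translation} gives
\[
32\,\overline{a_j}=2\,(S_j\mid 2S)\in n\Z[i]\qquad(j=1,2,3).
\]
Since $n$ is odd, we get $S\in nM'$. Thus $M'/nM'\cong(\Z/n\Z)^{\oplus4}$ is a quotient of
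$\theta(M')$.
\end{proof}

\section{Proof of Theorem \ref{class}}\label{ideal}

We use the notation of Section \ref{curves} with $\alpha=N$, where
\[
N=32\cdot48^2\,n .
\]
We first attach to each $Q\in M$ a function on $C_N$ whose values generate $N$-th powers of
ideals away from $6$. Let $\mathcal{R}=\mathcal{O}_F[1/6]$, which is a principal ideal domain.
The curve $E$ extends to an elliptic curve $\mathcal{E}$ over $\mathcal{R}$. The discriminant of
$x^7-c^3x$ is a unit of $\mathcal{R}$. Hence $w^2=g(x)$ defines a double cover
$\mathcal{X}\to\mathcal{E}$ with \'etale branch divisor, and $\mathcal{X}$ is smooth and proper
over $\mathcal{R}$ with geometrically connected fibers.

Every $Q\in M$ extends to a morphism $\mathcal{X}\to\mathcal{E}$, because $\mathcal{E}$ is the
N\'eron model of $E$ (\cite[Section 1.2, Proposition 8]{BLR}). All vertical divisors on
$\mathcal{X}$ are principal. Therefore (A) holds in $\Pic(\mathcal{X})$ as well.

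Let $\mathcal{X}_N$ be the pull-back of $\mathcal{X}\to\mathcal{E}$ under multiplication by $N$.
It is a proper model of $X_N$. On it we have
\[
N\langle P_N,8Q\rangle=8\langle P,Q\rangle=0 .
\]
For each $Q$ in a fixed $\Z$-basis of $M$, we choose a non-zero rational section $s_Q$ of
$(P_N,8Q)^*\mathcal{P}$ and a trivialization of the $N$-th power of this bundle on
$\mathcal{X}_N$. Then $s_Q^{\otimes N}$ becomes a function $\beta_Q\in F(X_N)^\times$. We put
\[
\gamma_Q=\frac{\beta_Q\cdot(\beta_Q\circ\sigma)}
{(\beta_Q\circ\tau)\cdot(\beta_Q\circ\sigma\tau)}\in F(C_N)^\times ,
\]
and extend $Q\mapsto\gamma_Q$ to a homomorphism on $M$. Note that
$\gamma_Q\circ\tau=\gamma_Q^{-1}$.

\begin{lem}\label{power}
If $\gamma_{48Q}$ is an $N$-th power in $F(C_N)$, then $Q\in nM$.
\end{lem}

\begin{proof}
By \eqref{sign}, the divisor of $\gamma_Q$ on $X_N$ is $N$ times a divisor in the class
$\langle P_N,32Q\rangle$. The assumption thus gives $\langle P_N,32\cdot48Q\rangle=0$. By (B),
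we obtain $32\cdot48^2Q\in NM$.
\end{proof}

Next we specialize. For $x_0\in F$, we put $k=F\bigl(\sqrt{g(\phi_N(x_0))}\bigr)$.

\begin{lem}\label{local}
Let $v$ be a prime of $F$ dividing $6$. If $|x_0|_v$ is sufficiently large, then $v$ does not
split in $k$.
\end{lem}

\begin{proof}
For such $x_0$, the value $|\phi_N(x_0)|_v$ is also large, so
$g(\phi_N(x_0))\in cF_v^{\times2}$. It remains to see that $c$ is not a square in $F_v$. If
$v\mid3$, then $c$ is a uniformizer. If $v\mid2$, then $F_v=\Q_2(c)(i)$. Were $c$ a square in
this field, one of $\pm c$ would be a square in $\Q_2(c)$. This is impossible, because their
norm $3$ is not a square in $\Q_2$.
\end{proof}

Hilbert's irreducibility theorem is compatible with approximation at finitely many places
(\cite{Ek}). We apply it to $X_N$ and to the irreducible factors of the polynomials
$T^N-\gamma_Q$ over $F(C_N)$, where $Q$ runs over representatives of $M/NM$. We obtain
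$x_0\in F$ with the following properties:\par
(i) The primes of $F$ dividing $6$ do not split in $k$.\par
(ii) The fiber of $x':X_N\to\mathbb{P}^1$ over $x_0$ is a single closed point $\xi$, whose
residue field $L$ has degree four over $F$. None of the sections $s_Q$ has a zero or a pole at
$\xi$.\par
(iii) For $Q\in M$, the value $\gamma_Q(\xi)$ is an $N$-th power in $k$ only if $\gamma_Q$ is an
$N$-th power in $F(C_N)$.\par
\noindent
Since $C_N$ is geometrically connected, we can also require $k$ to differ from finitely many
given fields. Hence infinitely many fields $k$ arise in this way. Theorem \ref{class} is
therefore a consequence of the next proposition.

\begin{prop}
If $x_0$ satisfies $\mathrm{(i)}$, $\mathrm{(ii)}$, and $\mathrm{(iii)}$, then the ideal class
group $\mathrm{Cl}_k$ contains $(\Z/n\Z)^{\oplus4}$.
\end{prop}

\begin{proof}
We identify $\mathrm{Gal}(L/F)$ with $\langle\sigma,\tau\rangle$, so that $k$ is the fixed field
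of $\sigma$. By properness, $\xi$ extends to an $\mathcal{O}_L[1/6]$-valued point of
$\mathcal{X}_N$. Let $Q$ be a basis element. Pulling back $s_Q$, we see that $\beta_Q(\xi)$
generates the $N$-th power of a fractional ideal of $\mathcal{O}_L[1/6]$. Hence the valuation
of
\[
\gamma_Q(\xi)=\bigl(\mathrm{N}_{L/k}\,\beta_Q(\xi)\bigr)^{1-\tau}
\]
is divisible by $N$ at each prime of $k$ not dividing $6$. At the primes dividing $6$ it is
zero by (i). Thus, for every $Q\in M$, there is a fractional ideal $\mathfrak{a}_Q$ of $k$ with
$(\gamma_Q(\xi))=\mathfrak{a}_Q^N$. Let $M_0$ be the kernel of the homomorphism
\[
M\to\mathrm{Cl}_k,\qquad Q\mapsto[\mathfrak{a}_Q].
\]

We put $U=\{u^{24(1-\tau)}\mid u\in\mathcal{O}_k^\times\}$. The unit groups of $k$ and $F$ have
ranks three and one, and the number of roots of unity in $k$ divides $24$. Hence $U$ is free of
rank two. If $Q\in M_0$, then $\gamma_Q(\xi)\in\mathcal{O}_k^\times k^{\times N}$. Applying
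$24(1-\tau)$, we get $\gamma_{48Q}(\xi)\in Uk^{\times N}$. So we have a homomorphism
\[
M_0\to Uk^{\times N}/k^{\times N},\qquad Q\mapsto\gamma_{48Q}(\xi).
\]
Its image is generated by two elements. By (iii) and Lemma \ref{power}, its kernel is contained
in $nM$. Therefore the image of $M_0$ in $M/nM\cong(\Z/n\Z)^{\oplus6}$ is generated by two
elements. By the theory of elementary divisors, $(\Z/n\Z)^{\oplus4}$ is a quotient of
$M/(M_0+nM)$. It is then a quotient of $M/M_0$, which is a subgroup of $\mathrm{Cl}_k$.
\end{proof}

\section{Numerical examples}\label{example}

The curves above can be written down from the multiplication formulas for $E$ and $E'$.

\begin{Ex}
For $\alpha=1\pm2i$, we have $\phi_\alpha=A/B$ with
\[
A=x\,(x^2-\alpha c)^2,\qquad B=(\alpha x^2-c)^2 .
\]
Hence $C_\alpha$ is the curve
\[
w^2=c\,(A^4+cA^2B^2-3B^4)
\]
of genus $9$. By Theorem \ref{main}, its Jacobian contains $(\Z/5\Z)^{\oplus3}$ over
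$\Q(\mu_{12})$. The function $\phi_5$ is the composite $\phi_{1+2i}\circ\phi_{1-2i}$. The curve
$C_5$ has genus $49$, and its Jacobian contains $(\Z/5\Z)^{\oplus6}$ over $\Q(\mu_{12})$.
\end{Ex}

\begin{Ex}
For $E':y^2=x^3-x$, we have
\[
\psi_3(x)=\frac{x\,(x^4+6x^2-3)^2}{(3x^4-6x^2-1)^2}.
\]
Substituting this into Lemma \ref{hyp}, we obtain a hyperelliptic curve of genus $35$ whose
Jacobian contains $(\Z/3\Z)^{\oplus4}$ over $\Q(i)$.
\end{Ex}

\end{document}
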